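\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mk}{\mathrm k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\bR}{\mathbf R}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
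\newcommand{\hhat}{\widehat}
\newcommand{\bbar}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Fiber}{Fiber}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title[Algebraizable complexes at infinity]
{Algebraizable perfect complexes at infinity of an affine variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the algebraizable perfect complexes on the formal punctured neighborhood of infinity of a smooth affine variety $X=\Spec B$ over a perfect field. A complex is algebraizable exactly when its cohomology is built by extensions from structure sheaves of subvarieties of $X$ and from places at infinity of algebraic curves on $X$.

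As a consequence we compute the algebraic $K$-theory of Efimov's DG algebra $\hhat B_\infty$ in terms of $K(B)$ and the $K$-theory of fields. The relative $K_0$ of $B\to\hhat B_\infty$ is Wiesend's idele class group of $X$. We also determine the algebraizable line bundles. For the affine plane, Efimov expected the line bundle attached to a power series $g$ to be algebraizable if and only if $g$ is algebraic. We prove the ``only if'' part and disprove the ``if'' part.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we determine which perfect complexes near infinity of an affine variety can be built from algebraic ones. Let $\mk$ be a perfect field, and let $X=\Spec B$ be a smooth connected affine variety over $\mk$ of dimension $d\geq 2$.

Efimov \cite{E1} attached to $X$ a DG category $\Perf_{top}(\hhat B_\infty)$. If $X$ has a smooth compactification, this is the category of perfect complexes on the formal punctured neighborhood $\hhat X_\infty$ of the boundary. Its definition, however, involves only linear operators modulo operators of finite rank. An object is {\it algebraizable} if it lies in the thick subcategory $\Perf_{alg}(\hhat B_\infty)$ generated by the restrictions of perfect complexes on $X$. This subcategory is equivalent to $\Perf(\hhat B_\infty)$ for a DG algebra $\hhat B_\infty$, the derived commutant of $B$ in the algebraic Calkin algebra $\End_\mk(B)/B^*\otimes B$.

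Since direct summands are allowed, the definition gives little hint of what the algebraizable objects are. In \cite{E1} the question is answered for two related families of objects on the affine plane, both parametrized by power series in one variable. Such an object is algebraizable precisely when the series is algebraic. We give the answer for all objects and all $X$.

An {\it almost $B$-module} is a vector space with an action of $B$ modulo operators of finite rank. Almost modules form an abelian category, and a $B$-module $M$ defines an almost module $\bbar M$. For an integral closed curve $C\subset X$, let $\Pl(C)$ be the finite nonempty set of places of $\mk(C)/\mk$ which have no center on $C$. Put $\Pl(X)=\bigsqcup_C\Pl(C)$. For $v\in\Pl(C)$ let $K_v$ be the completion of $\mk(C)$ at $v$, with ring of integers $O_v$. Multiplication makes
$$N_v:=K_v/O_v$$
an almost $B$-module.

\begin{defi}\label{def:elementary}
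The elementary almost modules are the $\bbar{\cO(Y)}$, for integral closed subvarieties $Y\subset X$ of dimension at least $2$, and the $N_v$, for $v\in\Pl(X)$.
\end{defi}

The main result is the following. Bounded almost DG modules and their cohomology are defined in Section \ref{sec:prelim}.

\begin{theo}\label{th:main}
An almost DG $B$-module is algebraizable if and only if it is bounded and each of its cohomology almost modules has a finite filtration with elementary subquotients. The category $\Perf_{alg}(\hhat B_\infty)$ has a bounded $t$-structure with noetherian heart.
\end{theo}

Geometrically, the cohomology sheaves must be iterated extensions of structure sheaves of algebraic subvarieties and of skyscraper sheaves at branches of algebraic curves (Corollary \ref{cor:geometric}). Thus, in any dimension, the only direct summands that one needs to take are those which separate the branches of a curve at infinity.

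This makes the $K$-theory of $\hhat B_\infty$ computable. We write $K$ for non-connective $K$-theory, and put $K^c(X):=\Fiber(K(B)\to K(\hhat B_\infty))$.

\begin{theo}\label{th:K}
We have $K_n(\hhat B_\infty)=0$ for $n<0$. There is a long exact sequence
\begin{multline}\label{eq:long}
\cdots\to\bigoplus_C K_{n+1}(\mk(C))\to\bigoplus_x K_n(\mk(x))\oplus\bigoplus_{v\in\Pl(X)}K_{n+1}(K_v)\\
\to K^c_n(X)\to\bigoplus_C K_n(\mk(C))\to\cdots
\end{multline}
Here $C$ runs over the integral closed curves and $x$ over the closed points of $X$. The first map is given by the boundary maps and by the embeddings $\mk(C)\subset K_v$. In particular,
\begin{equation}\label{eq:Wiesend}
K_0^c(X)\cong\coker\Bigl(\bigoplus_C\mk(C)^\times\to\bigoplus_x\Z\oplus\bigoplus_{v\in\Pl(X)}K_v^\times\Bigr),
\end{equation}
and there is an exact sequence
\begin{equation}\label{eq:K_0}
\bigoplus_x\Z\to K_0(B)\to K_0(\hhat B_\infty)\to\bigoplus_C\Z^{\Pl(C)}/\Z\to 0,
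\end{equation}
where $\Z\subset\Z^{\Pl(C)}$ is the diagonal.
\end{theo}

The right hand side of \eqref{eq:Wiesend} is Wiesend's idele class group \cite{W}. For finite $\mk$ it is the source of the reciprocity map in higher dimensional class field theory \cite{W,KS}. In \cite{E1} the Calkin construction was shown to recover the local fields and the adeles of a curve, in the spirit of Tate's work on residues \cite{Ta}. Formula \eqref{eq:Wiesend} is a counterpart of this in arbitrary dimension. In dimension one, a related $K$-theoretic description of idele class groups is due to Clausen \cite{Cl}.

Finally, consider $X=\A^2_\mk=\Spec\mk[x,y]$. In \cite{E1} the line bundles $L_g$ on $\hhat X_\infty$ are parametrized by the elements $g$ of the multiplicative group
$$G=1+x^{-1}y^{-1}\mk[[x^{-1},y^{-1}]].$$
It is expected there that $L_g$ is algebraizable exactly when $g$ is algebraic over $\mk(x,y)$, and this is proved when $g$ is linear in $x^{-1}$. In general only one implication holds.

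\begin{theo}\label{th:plane}
Let $G_{alg}$ be the set of $g\in G$ such that $L_g$ is algebraizable.

1) $G_{alg}$ is a subgroup of $G$, isomorphic to the free abelian group $\bigoplus_{C\subset\A^2}\Z^{\Pl(C)}/\Z$.

2) Every $g\in G_{alg}$ is algebraic over $\mk(x,y)$.

3) If $n\geq 2$ is invertible in $\mk$, then the algebraic series $(1-x^{-1}y^{-1})^{1/n}\in G$ does not belong to $G_{alg}$.
\end{theo}

The proof of Theorem \ref{th:main} rests on one computation. After localization at the generic point of $Y$, the endomorphism algebra of $\bbar{\cO(Y)}$ is a product of fields. Ringel's simplification \cite{R} then controls the cohomology of any algebraizable object generically along its support, and noetherian induction does the rest. The passage to $K$-theory is close in spirit to the d\'evissage for coconnective algebras of Burklund and Levy \cite{BL}.

\begin{remark}
These results settle the algebraizability question of \cite{E1} for affine varieties, but they are narrower in scope than the construction of \cite{E1}. We do not obtain a classification for non-affine varieties or for general smooth DG categories, see Section \ref{sec:concluding}.
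\end{remark}

Section \ref{sec:prelim} recalls what we need from \cite{E1} and introduces the $t$-structure on almost DG modules. Theorem \ref{th:main} is proved in Section \ref{sec:description}, and Theorem \ref{th:K} in Section \ref{sec:K}. In Section \ref{sec:line} we pass to the geometric language and describe the algebraizable line bundles. Theorem \ref{th:plane} is proved in Section \ref{sec:plane}.

\section{Preliminaries on almost modules}
\label{sec:prelim}

We write $(-)^*$ for the $\mk$-linear dual and put $\omega=\Omega^d_B$. We use the same symbol for a triangulated DG category, the associated stable $\infty$-category and its homotopy category.

The objects of $\Calk_\mk$ are the complexes of vector spaces, and
$$\Calk_\mk(V,W)=\Hom_\mk(V,W)/V^*\otimes W.$$
An {\it almost DG $B$-module} is an object of $\bR\underline{\Hom}(B^{op},\Calk_\mk)$. A complex of $B$-modules $M$ gives such an object $\bbar M$. By definition $\hhat B_\infty=\bR\End(\bbar B)$, and
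$$\cT:=\Perf_{alg}(\hhat B_\infty)\simeq\Perf(\hhat B_\infty)$$
is the thick subcategory generated by $\bbar B$. Since $B$ is regular, $\cT$ contains $\bbar M$ for each finitely generated $B$-module $M$.

We use the following results of \cite{E1}. The last two are needed only in Sections \ref{sec:line} and \ref{sec:plane}.

\begin{itemize}
\item[(A)] The map $B\to H^0(\hhat B_\infty)$ is an isomorphism. The only other nonzero cohomology of $\hhat B_\infty$ is $H^{d-1}(\hhat B_\infty)\cong\omega^*$, with its standard bimodule structure.

\item[(B)] Let $C$ be a smooth connected affine curve. The natural map $\cO(C)\to\bigoplus_{v\in\Pl(C)}K_v/O_v$ is an isomorphism of almost $\cO(C)$-modules. Componentwise multiplication identifies $\prod_v K_v$ with the endomorphism algebra of this almost module.

\item[(C)] Let $X\subset\bbar X$ be a smooth compactification, with boundary $Z$ and formal completion $\hhat{\bbar X}_Z$. Let $\Perf(\hhat X_\infty)$ be the Karoubi envelope of $\Perf(\hhat{\bbar X}_Z)/\Perf_Z(\bbar X)$. There is an equivalence $\Perf_{top}(\hhat B_\infty)\simeq\Perf(\hhat X_\infty)$ which identifies the functor $M\mapsto\bbar M$ on $\Perf(B)$ with the restriction functor. (We absorb a shift into the equivalence.)

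\item[(D)] The subcategory $\Perf_Z(\bbar X)\subset\Perf(\hhat{\bbar X}_Z)$ is a tensor ideal. Perfect complexes on the formal completion of a noetherian affine scheme $\Spec R$ are the perfect complexes over the completed ring $\hhat R$.
\end{itemize}

Let $\cV$ be the category of vector spaces and linear maps modulo maps of finite rank. It is the Serre quotient of all vector spaces by the finite-dimensional ones, and every short exact sequence in it splits. Let $\cC\subset\Calk_\mk$ consist of the objects isomorphic to bounded complexes. For bounded complexes $V,W$ we have
$$H^0\Calk_\mk(V,W)=\bigoplus_i\Hom_\cV(H^i(V),H^i(W)).$$
Hence $\cC$ has a bounded $t$-structure with heart $\cV$. In particular it is idempotent complete.

We call an almost DG module {\it bounded} if its underlying object lies in $\cC$. The bounded almost DG modules form a thick subcategory $\cD$, and $\cT\subset\cD$.

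\begin{lemma}\label{lem:t-structure}
The category $\cD$ has a bounded $t$-structure for which the forgetful functor $\cD\to\cC$ is $t$-exact. Its heart $\cH$ is the category of almost $B$-modules, that is, of objects $V\in\cV$ with an algebra homomorphism $B\to\End_\cV(V)$. The functor $M\mapsto\bbar M$ is $t$-exact.
\end{lemma}

\begin{proof}
By To\"en's description of the internal Hom \cite{To}, $\cD$ is the category of $B$-modules in $\Ind(\cC)$ whose underlying object is in $\cC$. The $t$-structure extends to $\Ind(\cC)$ compatibly with filtered colimits. The monad $B\otimes_\mk-$ is a direct sum of copies of the identity, so it is $t$-exact. Therefore the category of its modules has a $t$-structure with $t$-exact forgetful functor, and the heart consists of the $B$-modules in the heart of $\Ind(\cC)$. The truncations preserve $\cD$. The last assertion is checked on the underlying objects.
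\end{proof}

We write $\cH^i:\cD\to\cH$ for the cohomology functors.

Since $B$ is commutative, $\Perf(B)$ acts on $\cD$ by $F\mapsto F\otimes_BP$, and we have $\bbar M\otimes_BP\cong\bbar{M\otimes_BP}$. In particular, $\cD$ and $\cH$ are $B$-linear. We say that $b\in B$ {\it kills} $F$ if $b\cdot\mathrm{id}_F=0$. If $b$ kills all the $\cH^i(F)$, then a power of $b$ kills $F$. Indeed, $\End(F)$ has a finite filtration whose graded pieces are subquotients of the modules $\Hom(F,\cH^i(F)[-i])$.

For a prime $\p\subset B$, let $\cH_\p$ be the category with the same objects as $\cH$ and with morphisms $\Hom_\cH(V,W)_\p$. It is the Serre quotient of $\cH$ by the objects killed by some element of $B-\p$. Thus $\cH_\p$ is abelian and the functor $\cH\to\cH_\p$ is exact.

Finally, we recall Ringel's simplification lemma.

\begin{lemma}[{\cite[1.2]{R}}]\label{lem:Ringel}
Let $\cE$ be a set of objects of an abelian category. Suppose that their endomorphism rings are division rings, and that there are no nonzero morphisms between distinct members of $\cE$. Then the full subcategory of objects having a finite filtration with subquotients in $\cE$ is closed under kernels, cokernels and extensions. It is an abelian category of finite length, and its simple objects are the members of $\cE$.
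\end{lemma}

\section{Description of algebraizable objects}
\label{sec:description}

For a prime $\p\subset B$ we define a finite set $\cE(\p)$ of elementary almost modules:
$$\cE(\p)=\begin{cases}
\{\bbar{B/\p}\} & \text{if }\dim B/\p\geq 2;\\
\{N_v\mid v\in\Pl(C)\} & \text{if }C=\Spec B/\p\text{ is a curve};\\
\emptyset & \text{if }\p\text{ is maximal}.
\end{cases}$$

\begin{prop}\label{prop:elementary}
1) We have $\bbar{B/\p}\cong\bigoplus_{E\in\cE(\p)}E$ in $\cH$.

2) Each $E\in\cE(\p)$ is nonzero and is killed by $\p$. Every $b\notin\p$ acts on $E$ by a monomorphism.

3) There are no nonzero morphisms between distinct members of $\cE(\p)$. For $E\in\cE(\p)$ the ring $\End(E)_\p$ is a field. It is the fraction field of $B/\p$ if $\dim B/\p\geq 2$, and it is $K_v$ if $E=N_v$.
\end{prop}

\begin{proof}
If $\p$ is maximal, then $B/\p$ is finite-dimensional and $\bbar{B/\p}=0$.

Suppose that $C=\Spec B/\p$ is a curve. Its normalization $\widetilde C$ is smooth, because $\mk$ is perfect. The inclusion $\cO(C)\subset\cO(\widetilde C)$ has finite-dimensional cokernel, so it is an isomorphism in $\cH$. Together with (B) this gives 1). Every nonzero element of $\cO(\widetilde C)$ acts invertibly on the object $\cO(\widetilde C)$ of $\cV$, so the action extends to the field $\mk(C)$. Therefore $\cO(C)$ and $\cO(\widetilde C)$ have the same commutant in $\End_\cV(\cO(\widetilde C))$, namely the commutant of $\mk(C)$. By (B) we obtain
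$$\End_\cH(\bbar{B/\p})\cong\prod_{v\in\Pl(C)}K_v$$
as $\mk(C)$-algebras. This gives 3).

Now suppose that $\dim B/\p\geq 2$. Then 1) holds by definition. For a perfect complex $M$ we have
$$\bR\Hom(\bbar B,\bbar M)\cong M\otimes^{\mathbf L}_B\hhat B_\infty,\qquad M\otimes^{\mathbf L}_B\omega^*\cong\bR\Hom_B(M,\omega)^*.$$
So (A) gives an exact triangle
$$\bR\Hom_B(M,\omega)^*[-d]\to M\to\bR\Hom(\bbar B,\bbar M).$$
For a finitely generated module $M$ we get an exact sequence of $B$-modules
\begin{equation}\label{eq:sections}
\Ext^d_B(M,\omega)^*\to M\to\Hom(\bbar B,\bbar M)\to\Ext^{d-1}_B(M,\omega)^*.
\end{equation}
The ring $B_\p$ is regular of dimension at most $d-2$. Hence the finitely generated modules $\Ext_B^{d}(M,\omega)$ and $\Ext_B^{d-1}(M,\omega)$ vanish at $\p$, and so they are killed by a single element $b\notin\p$. The same element kills their $\mk$-linear duals. It follows that $M_\p\cong\Hom(\bbar B,\bbar M)_\p$.

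Take $M=B/\p$. The object $\bbar M$ is the cokernel of the map $\bbar B^r\to\bbar B$ given by generators of $\p$, and $\p$ kills $\bbar M$. Hence $\End(\bbar M)=\Hom(\bbar B,\bbar M)$, and 3) follows.

In both cases 2) follows from 1) and from the exactness of $M\mapsto\bbar M$, because $b\notin\p$ acts injectively on $B/\p$.
\end{proof}

For a closed subset $Y\subset X$, let $\cT_Y\subset\cT$ be the thick subcategory generated by the objects $\bbar M$, where $M$ is a finitely generated $B$-module supported on $Y$. Thus $\cT_X=\cT$ and $\cT_\emptyset=0$.

\begin{lemma}\label{lem:support}
If $F\in\cT_Y$ is killed by $b\in B$, then $F\in\cT_{Y\cap V(b)}$.
\end{lemma}

\begin{proof}
Put $P=\Cone(B\xrightarrow{b}B)$. The exact functor $-\otimes_BP$ takes the generators of $\cT_Y$ into $\cT_{Y\cap V(b)}$. Hence $F\otimes_BP\in\cT_{Y\cap V(b)}$. Since $b$ kills $F$, we have $F\otimes_BP\cong F\oplus F[1]$.
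\end{proof}

Let $\cA\subset\cH$ be the full subcategory of objects which have a finite filtration with elementary subquotients. It is closed under extensions. By Proposition \ref{prop:elementary} 1), it is contained in $\cT$.

\begin{prop}\label{prop:key}
For $F\in\cT$ we have $\cH^j(F)\in\cA$ for all $j$.
\end{prop}

\begin{proof}
We prove this for $F\in\cT_Y$ by noetherian induction on $Y$. We may assume that $Y\ne\emptyset$ and that the assertion holds for all proper closed subsets of $Y$. Let $\p$ be the generic point of an irreducible component of $Y$.

Let $\cL\subset\cH_\p$ be the subcategory of objects which have a finite filtration with subquotients in $\cE(\p)$. By Proposition \ref{prop:elementary} 3) and Lemma \ref{lem:Ringel}, it is a category of finite length, closed under kernels, cokernels and extensions in $\cH_\p$. It is then also closed under direct summands, since these are kernels of idempotents. Consequently the objects of $\cD$ whose cohomology, viewed in $\cH_\p$, lies in $\cL$ form a thick subcategory.

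This thick subcategory contains $\cT_Y$. Indeed, a finitely generated module supported on $Y$ is an iterated extension of modules $B/\q$ with $\q\in Y$. For $\q=\p$ we have $\bbar{B/\q}\in\cL$. For $\q\ne\p$ we have $\q\not\subset\p$, so $\bbar{B/\q}$ is zero in $\cH_\p$.

Thus for $F\in\cT_Y$ the number
$$\ell(F):=\sum_j\operatorname{length}_\cL\cH^j(F)$$
is defined and finite. We now argue by induction on $\ell(F)$.

If $\ell(F)=0$, then some $b\notin\p$ kills all the $\cH^j(F)$, and a power of $b$ kills $F$. By Lemma \ref{lem:support} we have $F\in\cT_{Y\cap V(b)}$. Since $Y\cap V(b)\ne Y$, the hypothesis of the noetherian induction applies.

Suppose that $\ell(F)>0$. Let $i$ be the smallest integer such that $\cH^i(F)$ is nonzero in $\cH_\p$. Choose $E\in\cE(\p)$ and a monomorphism $E\to\cH^i(F)$ in $\cH_\p$. After clearing the denominator, it is given by a morphism $u:E\to\cH^i(F)$ in $\cH$. Consider the composition
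$$E[-i]\xrightarrow{u}\cH^i(F)[-i]\to\tau_{\geq i}F.$$
The obstruction to lifting it to $F$ lies in $\Hom(E[-i],(\tau_{<i}F)[1])$. By the choice of $i$, the object $\tau_{<i}F$ is killed by some $b\notin\p$. Replacing $u$ by $bu$, we obtain a morphism
$$\varphi:E[-i]\to F,\qquad\cH^i(\varphi)=u.$$

The kernel of $u$ in $\cH$ vanishes in $\cH_\p$, so it is killed by an element outside $\p$. By Proposition \ref{prop:elementary} 2), this kernel is zero. The object $F':=\Cone(\varphi)$ belongs to $\cT_Y$, and the long exact sequence of cohomology gives
$$\cH^i(F')\cong\cH^i(F)/u(E),\qquad\cH^j(F')\cong\cH^j(F)\quad\text{for }j\ne i.$$
Hence $\ell(F')=\ell(F)-1$, and by induction all the $\cH^j(F')$ lie in $\cA$. Since $\cA$ contains $E$ and is closed under extensions, all the $\cH^j(F)$ lie in $\cA$.
\end{proof}

It follows that $\cT$ is stable under the truncation functors of $\cD$. So $\cT$ has a bounded $t$-structure with heart $\cA$. In particular, $\cA$ is abelian and the inclusion $\cA\subset\cH$ is exact.

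\begin{lemma}\label{lem:subobjects}
Let $E\in\cE(\p)$. Every nonzero subobject of $E$ in $\cA$ contains $aE$ for some $a\notin\p$. In particular, $N_v$ is a simple object of $\cA$.
\end{lemma}

\begin{proof}
A nonzero subobject contains the first term of its filtration. So it contains the image of a monomorphism $\iota:E'\to E$, with $E'\in\cE(\p')$ for some prime $\p'$. By Proposition \ref{prop:elementary} 2), the annihilator of $E'$ is $\p'$, while the annihilator of any nonzero subobject of $E$ is $\p$. Hence $\p'=\p$, and $\iota$ is nonzero in $\cH_\p$. By Proposition \ref{prop:elementary} 3), we have $E'=E$ and $\iota$ is invertible in $\cH_\p$. Therefore $\iota\psi=a\cdot\mathrm{id}_E$ for some $\psi\in\End(E)$ and some $a\notin\p$.

The last assertion holds because such an $a$ acts invertibly on $N_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
An algebraizable object is bounded, and its cohomology lies in $\cA$ by Proposition \ref{prop:key}. Conversely, a bounded object with cohomology in $\cA$ is an iterated extension of shifts of objects of $\cA\subset\cT$, so it is algebraizable.

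It remains to show that $\cA$ is noetherian. It suffices to treat $E\in\cE(\p)$, and we use induction on $\dim B/\p$. By Lemma \ref{lem:subobjects}, every proper quotient of $E$ in $\cA$ is a quotient of $\bbar{B/(\p+aB)}$ for some $a\notin\p$. The latter is an iterated extension of elementary objects attached to primes of smaller dimension, so it is noetherian. Hence $E$ is noetherian.
\end{proof}

As a first application we extend the criterion of \cite{E1} from plane branches $x=h(y)$ to arbitrary formal arcs.

\begin{cor}\label{cor:arcs}
Let $\gamma:B\to\mk((t))$ be a homomorphism of $\mk$-algebras whose image is not contained in $\mk[[t]]$. The almost $B$-module $N_\gamma=\mk((t))/\mk[[t]]$ is algebraizable if and only if $\gamma(B)$ has transcendence degree one over $\mk$.
\end{cor}

\begin{proof}
Put $\p=\operatorname{Ker}(\gamma)$. This ideal is not maximal. If $\dim B/\p=1$, then $\gamma$ determines a place $v\in\Pl(X)$, and $\mk[[t]]$ is a finite free $O_v$-module. So $N_\gamma$ is a finite direct sum of copies of $N_v$.

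Conversely, suppose that $N_\gamma$ is algebraizable. Then it has an elementary quotient $E$. The ideal $\p$ kills $N_\gamma$, and every $b\notin\p$ acts invertibly on it. Hence $E\in\cE(\p)$, and $bE=E$ for all $b\notin\p$. If $\dim B/\p\geq 2$, then $E=\bbar{B/\p}$, so $B/(\p+bB)$ is finite-dimensional for all $b\notin\p$. This contradicts Krull's principal ideal theorem.
\end{proof}

\section{$K$-theory of $\hhat B_\infty$}
\label{sec:K}

Let $\cM$ be the category of finitely generated $B$-modules. For $e\geq 0$, let $\cM_e\subset\cM$ and $\cA_e\subset\cA$ be the Serre subcategories of objects killed by an ideal $I$ with $\dim B/I\leq e$. The exact functor $\cM\to\cA$, $M\mapsto\bbar M$, respects these filtrations. We have $\cM_d=\cM$, $\cA_d=\cA$ and $\cA_0=0$.

\begin{lemma}\label{lem:graded}
For $e\geq 1$ the category $\cA_e/\cA_{e-1}$ has finite length. Its simple objects are the $E\in\cE(\p)$ with $\dim B/\p=e$. They are pairwise non-isomorphic, and the endomorphism ring of $E$ in the quotient is $\End(E)_\p$.
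\end{lemma}

\begin{proof}
Every object of $\cA_e$ is an iterated extension of such objects $E$ and of objects of $\cA_{e-1}$. For $a\notin\p$ we have $E/aE\in\cA_{e-1}$. So $E$ is simple in the quotient, by Lemma \ref{lem:subobjects}.

Let $E'\in\cE(\p')$ be another such object. It has no nonzero subobjects in $\cA_{e-1}$, by Proposition \ref{prop:elementary} 2). The subobjects $aE\cong E$, with $a\notin\p$, are cofinal among the nonzero subobjects of $E$. Therefore
$$\Hom_{\cA_e/\cA_{e-1}}(E,E')=\colim_{a\notin\p}\Hom(aE,E')=\Hom(E,E')_\p.$$
If $\p\ne\p'$, then an element of $\p-\p'$ kills $E$ and acts injectively on $E'$, so this group is zero. If $\p=\p'$, we apply Proposition \ref{prop:elementary} 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K}]
We use the theorem of the heart, due to Barwick \cite{Ba} in non-negative degrees and to Antieau, Gepner and Heller \cite{AGH} in negative degrees. It says that for a small stable $\infty$-category with a bounded $t$-structure and noetherian heart, the negative $K$-groups vanish and the inclusion of the heart induces an equivalence on $K$-theory. By Theorem \ref{th:main} it applies to $\cT$. Thus $K_n(\hhat B_\infty)=0$ for $n<0$, and the map $K(B)\to K(\hhat B_\infty)$ is identified with $K(\cM)\to K(\cA)$.

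By Quillen's d\'evissage theorem \cite{Q}, Lemma \ref{lem:graded} and Proposition \ref{prop:elementary}, the map
$$K(\cM_e/\cM_{e-1})\to K(\cA_e/\cA_{e-1})$$
is described as follows. For $e\geq 2$ it is the identity of $\bigoplus_{\dim Y=e}K(\mk(Y))$. For $e=1$ it is the extension of scalars
$$\bigoplus_CK(\mk(C))\to\bigoplus_C\bigoplus_{v\in\Pl(C)}K(K_v).$$
By Quillen's localization theorem \cite{Q}, the map $K(\cM/\cM_1)\to K(\cA/\cA_1)$ is therefore an equivalence, and
$$K^c(X)\simeq\Fiber(K(\cM_1)\to K(\cA_1)).$$
The functor $\cM_1\to\cA_1$ factors through $\cM_1/\cM_0$. Also, $K(\cM_1)$ is the fiber of the boundary map $K(\cM_1/\cM_0)\to K(\cM_0)[1]$. Hence
$$K^c(X)\simeq\Fiber\bigl(K(\cM_1/\cM_0)\to K(\cM_0)[1]\oplus K(\cA_1)\bigr).$$
Since $K(\cM_0)\simeq\bigoplus_xK(\mk(x))$, this gives \eqref{eq:long}.

The map $\bigoplus_CK_0(\mk(C))\to\bigoplus_vK_0(K_v)$ is the sum of the diagonal maps $\Z\to\Z^{\Pl(C)}$. It is injective, because each $\Pl(C)$ is nonempty. This proves \eqref{eq:Wiesend} and shows that
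$$K_{-1}^c(X)\cong\bigoplus_C\Z^{\Pl(C)}/\Z.$$
It also shows that the kernel of $K_0(\cM_1)\to K_0(\cA_1)$ is the image of $K_0(\cM_0)$. So the image of $K_0^c(X)$ in $K_0(B)$ is generated by the classes of closed points. As $K_{-1}(B)=0$, we obtain \eqref{eq:K_0}.
\end{proof}

\section{Example: line bundles}
\label{sec:line}

In this section we assume that $X$ has a smooth compactification $\bbar X$. Since $X$ is affine, the boundary $Z$ is a divisor. Choose a finite affine open cover $\{U_i\}$ of $\bbar X$ such that $Z$ is principal on each $U_i$. For a nonempty set of indices $I$, let $\hhat R_I$ be the completion of $\cO(\bigcap_{i\in I}U_i)$ along $Z$. Let $A_I$ be obtained from $\hhat R_I$ by inverting an equation of $Z$.

The rings $A_I$ are regular noetherian of dimension at most $d-1$. They are flat over $B$, and the maps $A_I\to A_J$ for $I\subset J$ are flat. Hence the category
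$$\cP:=\holim_I\Perf(A_I)$$
has a bounded $t$-structure. Its heart consists of the compatible systems of finitely generated $A_I$-modules, which we call {\it coherent sheaves}. A {\it line bundle} is a compatible system of invertible modules. The restriction functor $\Perf(B)\to\cP$, $M\mapsto\hhat M$, is monoidal and $t$-exact. We put $\cO=\hhat B$.

\begin{lemma}\label{lem:embedding}
The natural functor $\Perf(\hhat X_\infty)\to\cP$ is fully faithful.
\end{lemma}

\begin{proof}
By Zariski descent and (D) we have $\Perf(\hhat{\bbar X}_Z)\simeq\holim_I\Perf(\hhat R_I)$. Take objects $\cF,\cG$ of this category. Since the limit is finite, the complex of morphisms between their images in $\cP$ is
$$\colim_n\bR\Hom(\cF,\cG(nZ)).$$
This colimit vanishes for $\cF\in\Perf_Z(\bbar X)$. By (D), the cones of the maps $\cG\to\cG(nZ)$ lie in $\Perf_Z(\bbar X)$. Hence the colimit also computes the morphisms in the quotient category. Finally, $\cP$ is idempotent complete, so the assertion passes to the Karoubi envelope.
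\end{proof}

Using (C), we now regard $\cT$ as the thick subcategory of $\cP$ generated by $\cO$. It is closed under tensor products and duals.

For an integral closed curve $C\subset X$, the ring $A_I\otimes_B\cO(C)$ is the product of the fields $K_v$ over those $v\in\Pl(C)$ whose center lies in $\bigcap_{i\in I}U_i$. Thus
\begin{equation}\label{eq:branches}
\hhat{\cO(C)}\cong\bigoplus_{v\in\Pl(C)}\cK_v,
\end{equation}
where $\cK_v$ is a skyscraper sheaf with endomorphism field $K_v$. The $\cK_v$ are the indecomposable summands of $\hhat{\cO(C)}$. So they are the images of the objects $N_v$, $v\in\Pl(C)$.

\begin{cor}\label{cor:geometric}
A perfect complex on $\hhat X_\infty$ is algebraizable if and only if each of its cohomology sheaves has a finite filtration with subquotients of the form $\hhat{\cO(Y)}$ or $\cK_v$. Here $Y\subset X$ is an integral closed subvariety of dimension at least $2$, and $v\in\Pl(X)$.
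\end{cor}

\begin{proof}
The elementary objects are sent to coherent sheaves. Hence the embedding $\cT\to\cP$ is $t$-exact, and the assertion follows from Theorem \ref{th:main}.
\end{proof}

\begin{remark}
The extensions here need not come from $X$. For example, if $d=2$ then $\Ext^1(\cO,\cO)=\omega^*$ by (A), whereas $\Ext^1_B(B,B)=0$.
\end{remark}

The isomorphism classes of algebraizable line bundles form a group, which we denote by $\Pic_{alg}(\hhat X_\infty)$.

If $d=2$, the rings $A_I$ are products of Dedekind domains. So the kernel $\cO(-v)$ of $\cO\to\cK_v$ is a line bundle, and it is algebraizable. Taking tensor products, we obtain a line bundle $\cO(D)$ for each finite sum $D=\sum n_vv$ of places.

\begin{prop}\label{prop:Pic}
If $d\geq 3$, then the restriction map $\Pic(X)\to\Pic_{alg}(\hhat X_\infty)$ is an isomorphism. If $d=2$, then $\Pic_{alg}(\hhat X_\infty)$ is generated by the $\cO(v)$, and there is an exact sequence
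$$0\to\Pic(X)\to\Pic_{alg}(\hhat X_\infty)\to\bigoplus_C\Z^{\Pl(C)}/\Z\to 0,$$
in which $\cO(v)$ is sent to the class of $v$.
\end{prop}

\begin{proof}
By \eqref{eq:sections}, restriction is fully faithful on projective $B$-modules. So $\Pic(X)$ injects into $\Pic_{alg}(\hhat X_\infty)$.

The determinant of perfect complexes \cite{KM} is compatible with base change. It therefore assigns a line bundle to each coherent sheaf, multiplicatively in short exact sequences. Let $L$ be an algebraizable line bundle. By Corollary \ref{cor:geometric}, $L=\det L$ is a tensor product of line bundles of the form $\det\hhat{\cO(Y)}$ and $\det\cK_v$. Those of the first kind come from $X$. The sheaf $\cK_v$ is supported in codimension $d-1$ on each chart. So its determinant is canonically trivial for $d\geq 3$, and it is $\cO(v)$ for $d=2$. This proves the first assertion.

Let $d=2$. The rule $C\mapsto\sum_{v\in\Pl(C)}v$ embeds the group of divisors on $X$ into the free abelian group on $\Pl(X)$. By \eqref{eq:branches}, this embedding is compatible with restriction of line bundles. Hence $D\mapsto\cO(D)$ is a surjection onto $\Pic_{alg}(\hhat X_\infty)$. It suffices to show that its kernel consists of the principal divisors of $X$.

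Suppose that $\cO(D)\cong\cO$. Adding the divisor of a suitable element of $B$, we may assume that $D$ is effective. Then the ideal $\cO(-D)\subset\cO$ is generated by a global section $f$ of $\cO$. By (A) we have $f\in B$. By unique factorization of ideals in the rings $A_I$, we conclude that $D=\divv(f)$.
\end{proof}

\section{Example: affine plane, algebraizable and algebraic series}
\label{sec:plane}

Let $X=\Spec\mk[x,y]$ and $\bbar X=\PP^2_\mk$. Put $s=x^{-1}$ and $t=y^{-1}$. For the standard cover, the nonzero rings $A_I$ are
$$A_1=\mk[y/x]((s)),\qquad A_2=\mk[x/y]((t)),\qquad A_{12}=\mk[(x/y)^{\pm1}]((s)).$$
A unit $g\in A_{12}^\times$ defines a line bundle $L_g$, whose sections are the pairs $(a_1,a_2)\in A_1\times A_2$ with $ga_1=a_2$. Its isomorphism class depends only on $g$ modulo $A_1^\times A_2^\times$. For $g\in G=1+st\,\mk[[s,t]]$ these are the line bundles of \cite{E1}.

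The homomorphism $g\mapsto L_g$ is injective on $G$. This is part of the computation of the Picard group in \cite{E1}, and we recall the reason. Suppose that $gu_1=u_2$ with $u_i\in A_i^\times$. The leading homogeneous terms of $u_1$ and $u_2$ have the form $c_1x^a$ and $c_2y^b$. They are equal, so we may assume that both are $1$. In negative total degree, the monomials $x^iy^j$ occurring in $u_1$, $u_2$ and $g$ satisfy $j\geq0$, $i\geq0$ and $i,j<0$ respectively. These three conditions are mutually exclusive. By descending induction on the degree we get $u_1=u_2=g=1$.

\begin{prop}\label{prop:g_v}
For each $v\in\Pl(X)$ there is a series $g_v\in G$, algebraic over $\mk(x,y)$, such that $\cO(v)\cong L_{g_v}$.
\end{prop}

\begin{proof}
If $f_i\in A_i$ generate the ideal $\cO(-v)$ on the two charts, then $\cO(v)\cong L_{f_2/f_1}$.

The ring $A_1$ is the Tate algebra over $\mk((s))$ in the variable $y/x$. In it, an irreducible polynomial generates the maximal ideal of its root if this root has absolute value at most $1$, and it is a unit otherwise. Hence, if $x$ has a pole at $v$, we can take for $f_1$ any nonzero $\mk((s))$-multiple of the minimal polynomial of $y\in K_v$ over $\mk((s))$. If $x$ has no pole at $v$, then the center of $v$ is not in the first chart, and we can take $f_1=1$. The same holds for $f_2$, with $x$ and $y$ exchanged.

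These minimal polynomials divide the equation of the curve to which $v$ belongs. So their coefficients are algebraic over $\mk(x)$, respectively $\mk(y)$. At least one of $x,y$ has a pole at $v$, so there are three cases.

{\it Only $y$ has a pole.} Let $Q(x,t)\in\mk[[t]][x]$ be the monic minimal polynomial of $x$ over $\mk((t))$. Then $f_1=1$ and $f_2=Q$. The nonzero polynomial $Q(x,0)$ lies in $\mk((s))^\times\subset A_1^\times$. So we can take
\begin{equation}\label{eq:g_v}
g_v=\frac{Q(x,t)}{Q(x,0)}.
\end{equation}
This series lies in $G$, because $Q(x,t)-Q(x,0)$ is divisible by $t$ and has smaller degree in $x$ than $Q(x,0)$.

{\it Only $x$ has a pole.} This case is symmetric to the previous one, with the fraction inverted.

{\it Both $x$ and $y$ have poles.} The kernel of $\mk[[s,t]]\to O_v$ is a prime of height one which contains neither $s$ nor $t$. By Weierstrass preparation it is generated by a distinguished polynomial $P\in\mk[[s]][t]$, of degree $m$ say. It is also generated by a distinguished polynomial $Q\in\mk[[t]][s]$, of degree $n$. These are the minimal polynomials of $t$ over $\mk((s))$ and of $s$ over $\mk((t))$. So we can take $f_1=y^mP$ and $f_2=x^nQ$.

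The ratio $\varepsilon=Q/P$ is a unit of $\mk[[s,t]]$. We have $x,\varepsilon(s,0)\in A_1^\times$ and $y,\varepsilon(0,t)\in A_2^\times$. Hence we can take
$$g_v=\frac{\varepsilon(s,t)\,\varepsilon(0,0)}{\varepsilon(s,0)\,\varepsilon(0,t)}\in G.$$
This series is algebraic, because $\varepsilon=Q/P$, $\varepsilon(s,0)=s^n/P(s,0)$ and $\varepsilon(0,t)=Q(0,t)/t^m$ are algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
By Propositions \ref{prop:Pic} and \ref{prop:g_v}, the injective homomorphism $g\mapsto L_g$ identifies $G_{alg}$ with $\Pic_{alg}(\hhat X_\infty)$, and $G_{alg}$ is generated by the series $g_v$. Since $\Pic(\A^2_\mk)=0$, this proves 1). Since the $g_v$ are algebraic, it also proves 2).

For 3), let $C$ be the hyperbola $xy=1$. It has two places at infinity. Let $v$ be the one at which $y$ has a pole. Here $Q=x-t$, so \eqref{eq:g_v} gives $g_v=1-st$. The class of $v$ generates the direct summand $\Z^{\Pl(C)}/\Z\cong\Z$ of $G_{alg}$. Therefore $1-st$ is not an $n$-th power in $G_{alg}$ for any $n\geq2$. If $n$ is invertible in $\mk$, then $1-st$ has an $n$-th root in $G$ by Hensel's lemma. This root is algebraic and does not belong to $G_{alg}$.
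\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

\subsection{Non-affine varieties}

The affineness of $X$ was used for the $t$-structure of Lemma \ref{lem:t-structure} and for the computation in Proposition \ref{prop:elementary}. Without it, Corollary \ref{cor:geometric} fails as stated.

For example, let $X=\PP^1\times\A^1$. By Grothendieck's existence theorem, $\Perf(\hhat X_\infty)$ is the category of perfect complexes on $\PP^1_{\mk((t))}$, where $t$ is the coordinate at infinity of $\A^1$. This category is generated by $\cO$ and $\cO(1)$, so all its objects are algebraizable. They include the skyscraper sheaves of transcendental arcs, in contrast with Corollary \ref{cor:arcs}. We do not know whether the algebraizable complexes are stable under truncation for an arbitrary smooth variety.

\subsection{Other versions of $K$-theory with proper supports}

Theorem \ref{th:K} concerns the DG algebra $\hhat B_\infty$, that is, only the algebraizable objects. It shows that $K^c(X)$ is determined by the points and curves of $X$. We make no assertion about the $K$-theory of the larger category $\Perf_{top}(\hhat B_\infty)$, nor about the $K$-homology of $X$ in the category of localizing motives, which is computed in \cite{E2}.

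\begin{thebibliography}{AGH}

\bibitem[AGH]{AGH} B.~Antieau, D.~Gepner, J.~Heller, ``$K$-theoretic obstructions to bounded $t$-structures'', Invent. Math. 216 (2019), 241--300.

\bibitem[Ba]{Ba} C.~Barwick, ``On exact $\infty$-categories and the Theorem of the Heart'', Compos. Math. 151 (2015), 2160--2186.

\bibitem[BL]{BL} R.~Burklund, I.~Levy, ``On the $K$-theory of regular coconnective algebras'', Selecta Math. (N.S.) 29 (2023).

\bibitem[Cl]{Cl} D.~Clausen, ``A $K$-theoretic approach to Artin maps'', arXiv preprint, 2017.

\bibitem[E1]{E1} A.~I.~Efimov, ``Categorical formal punctured neighborhood of infinity, I'', arXiv preprint, 2017.

\bibitem[E2]{E2} A.~I.~Efimov, ``Rigidity of the category of localizing motives'', arXiv:2510.17010.

\bibitem[KS]{KS} M.~Kerz, S.~Saito, ``Chow group of $0$-cycles with modulus and higher-dimensional class field theory'', Duke Math. J. 165 (2016), 2811--2897.

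\bibitem[KM]{KM} F.~Knudsen, D.~Mumford, ``The projectivity of the moduli space of stable curves. I. Preliminaries on `det' and `Div'\,'', Math. Scand. 39 (1976), 19--55.

\bibitem[Q]{Q} D.~Quillen, ``Higher algebraic $K$-theory. I'', Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[R]{R} C.~M.~Ringel, ``Representations of $K$-species and bimodules'', J. Algebra 41 (1976), 269--302.

\bibitem[Ta]{Ta} J.~Tate, ``Residues of differentials on curves'', Ann. Sci. \'Ecole Norm. Sup. (4) 1 (1968), 149--159.

\bibitem[To]{To} B.~To\"en, ``The homotopy theory of $dg$-categories and derived Morita theory'', Invent. Math. 167 (2007), 615--667.

\bibitem[W]{W} G.~Wiesend, ``Class field theory for arithmetic schemes'', Math. Z. 256 (2007), 717--729.

\end{thebibliography}

\end{document}
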